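# Cellularity for two-dimensional Moore spaces, by Mayer–Vietoris and Hurewicz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodríguez and Scherer characterized the spaces that can be built from a two-dimensional Moore space, and showed that the two obvious necessary conditions are not sufficient. We give short direct proofs of both results. Necessity and the counterexample follow from one Mayer–Vietoris argument, and sufficiency from the relative Hurewicz theorem. Neither nullification functors nor Chachólski's fibration theorem are used. As a by-product, we determine exactly when the two obvious conditions suffice.

## 1. Introduction

Spaces and maps are pointed unless stated otherwise. Throughout, $X$ is a connected CW complex and $M$ is a connected 2-complex with $H_2M=0$. Put $G=\pi_1M$ and $A=H_1M=G_{\rm ab}$.

The *$M$-cellular* spaces form the smallest class that contains $M$ and is closed under weak equivalences, wedges and homotopy push-outs. This class is then closed under telescopes and all pointed homotopy colimits. The *$G$-cellular* groups form the smallest class that contains $G$ and is closed under colimits.

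Let $J$ be the set of primes $p$ for which $A$ is uniquely $p$-divisible. Put $R=\mathbb Z_{(J)}$ if $A$ is torsion, and $R=\bigoplus_{p\in J}\mathbb Z/p$ otherwise. An abelian group $B$ is *$A$-reduced* if $\operatorname{Hom}(A,B)=0$. An abelian group is *$A$-radical* if it has no nonzero $A$-reduced quotient or, equivalently, no nonzero map to an $A$-reduced group.

Let $W=\bigvee_{[M,X]}M\to X$ be the evaluation map and put
$$E=H_2(X,W).$$
Relative groups of a map are always formed with its mapping cylinder. For simply connected $X$, the sequence $0\to H_2X\to E\to\bigoplus_{[M,X]}A\to0$ is the "universal extension" of [RS2].

The main theorem of [RS2] is the following characterization. It is accompanied by an example showing that the third condition is needed.

**Theorem A** ([RS2, Theorem 1.5]). *The space $X$ is $M$-cellular if and only if*

1. *$\pi_1X$ is $G$-cellular,*
2. *$\widetilde H_*(X;R)=0$, and*
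3. *$E$ is $A$-radical.*

**Theorem B** ([RS2, Theorem 3.2]). *Let $M=M(\mathbb Z[1/p],1)\vee M(\mathbb Z/p,1)$. Then $K(\mathbb Z,2)$ satisfies (1) and (2), but is not $M$-cellular.*

### Previous proofs

The proof of Theorem A in [RS2] combines two substantial results:

- Chachólski's theorem [Ch, Theorems 20.3 and 20.5], which identifies the cellular approximation of $X$ with the fibre of $X\to P_{\Sigma M}C$. Here $C$ is the cofibre of $W\to X$ and $P_{\Sigma M}$ is nullification.
- The determination of the spaces annihilated by $P_{\Sigma M}$ [RS1, Proposition 5.3]; compare Bousfield [Bo, §7].

The proof of Theorem B computes the whole cellular approximation of $K(\mathbb Z,2)$. It uses Chachólski's theorem and the identification of a nullification with $p$-completion [CR, Theorem 4.4].

I know of no other proofs. Later work on related questions, such as [FM] and [CCG], also goes through Chachólski's theorem.

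### What is new

Sections 2–4 prove Theorems A and B in full, without any of those results. Theorem B is proved straight from the definition of a cellular space. Theorem A uses textbook topology and the existence and universal property of cellular approximations, which the earlier proof also presupposes.

The method also gives a theorem that is, to my knowledge, new. Call $A$ *exceptional* if it is not torsion and $p^kA$ is uniquely $p$-divisible for some prime $p\notin J$ and some $k\ge1$.

**Theorem C.** *Conditions (1) and (2) characterize the $M$-cellular spaces if and only if $A$ is not exceptional. In particular, they do so whenever $A$ is torsion or torsion-free.*

Sufficiency of (1) and (2) was known when $G$ is finite abelian or a subring of $\mathbb Q$ [RS2, Theorems 2.6 and 2.11]. When $G$ is an arbitrary torsion abelian group or subgroup of $\mathbb Q$, it was known for simply connected $X$ [RS2, Theorems 2.4 and 2.15]. Theorem C contains these cases and removes the hypothesis of simple connectivity. It settles the case $G=\mathbb Z/p^\infty$, singled out as open in [RS2, Question 3.3]. Its proof is in Section 5, which is not needed for Theorems A and B.

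## 2. Standard facts

A map $c$ is an *$M$-equivalence* if $\operatorname{map}_*(M,c)$ is a weak equivalence. We quote only the following basic fact about cellular spaces ([Fa, Chapter 2], [Hi, Chapter 5]).

> **(U)** There is an $M$-equivalence $c\colon Y\to X$ with $Y$ $M$-cellular. For every $M$-cellular $Z$, the map $\operatorname{map}_*(Z,c)$ is a weak equivalence.

This is formal and holds for any $M$. The first sentence is the small object argument. The second holds because $\operatorname{map}_*(-,T)$ turns homotopy colimits into homotopy limits.

We also need one elementary lifting property.

> **(L)** If $F$ is $(n-1)$-connected, $n\ge1$, and $K$ is a CW complex of dimension at most $n+1$, then $[K,F]\to[K,K(\pi_nF,n)]$ is onto.

Indeed, $K(\pi_nF,n)$ is obtained from $F$ by attaching cells of dimension at least $n+2$. In particular, every homomorphism $G\to\pi_1X$ is induced by a map $M\to X$.

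Call a group *$G$-generated* if it is generated by images of homomorphisms from $G$. This property passes to colimits, so $G$-cellular groups are $G$-generated.

Call an abelian group *admissible* if it is uniquely $p$-divisible for every $p\in J$ and, in case $A$ is torsion, is also torsion. By universal coefficients, a pair has zero $R$-homology exactly when its integral homology groups are admissible. Since $A$ is admissible, $\widetilde H_*(M;R)=0$. Universal coefficients also give
$$H^1(M;B)=\operatorname{Hom}(A,B),\qquad H^2(M;B)=\operatorname{Ext}(A,B).$$

## 3. Necessity and the counterexample

**Lemma 1.** *Let $B$ be $A$-reduced and let $X$ be $M$-cellular. Then $H^1(X;B)=0$, and the restriction map*
$$H^2(X;B)\longrightarrow H^2(W;B)=\prod_{[M,X]}\operatorname{Ext}(A,B)$$
*is injective.*

*Proof.* Consider the class of connected spaces with these two properties. It contains $M$, since the identity belongs to $[M,M]$. It is closed under wedges, since reduced cohomology turns wedges into products.

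Let $X$ be the homotopy push-out of $X_1\leftarrow X_0\to X_2$, with all three spaces in the class. Since $\widetilde H^0(X_0;B)=H^1(X_0;B)=0$, Mayer–Vietoris gives injections
$$H^i(X;B)\hookrightarrow H^i(X_1;B)\oplus H^i(X_2;B),\qquad i=1,2.$$
So $H^1(X;B)=0$. A nonzero class in $H^2(X;B)$ is nonzero on some $X_j$, and hence on some map $M\to X_j\to X$. ∎

A more general detection statement is deduced from Chachólski's theorem in [CCG, §2].

**Proof of Theorem B.** Here $A=\mathbb Z[1/p]\oplus\mathbb Z/p$ and $R=0$, so $K(\mathbb Z,2)$ satisfies (1) and (2).

Take $B=\mathbb Z_p$, the $p$-adic integers. The presentation $\langle x_0,x_1,\dots\mid x_i=px_{i+1}\rangle$ identifies $\operatorname{Hom}(\mathbb Z[1/p],\mathbb Z_p)$ and $\operatorname{Ext}(\mathbb Z[1/p],\mathbb Z_p)$ with the kernel and cokernel of $1-pS$ on $\prod_{i\ge0}\mathbb Z_p$, where $S$ is the shift. Both vanish, because $1-pS$ has inverse $\sum_j p^jS^j$. Thus
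$$\operatorname{Hom}(A,\mathbb Z_p)=0,\qquad \operatorname{Ext}(A,\mathbb Z_p)=\mathbb Z/p .$$
By Lemma 1, $p$ annihilates $H^2(X;\mathbb Z_p)$ for every $M$-cellular $X$. But $H^2(K(\mathbb Z,2);\mathbb Z_p)=\mathbb Z_p$. ∎

**Proof of necessity in Theorem A.** Conditions (1) and (2) hold for $M$. They pass to wedges and homotopy push-outs by van Kampen and Mayer–Vietoris.

For (3), let $B$ be $A$-reduced and consider the exact sequence
$$0=H^1(W;B)\to H^2(X,W;B)\to H^2(X;B)\to H^2(W;B).$$
Lemma 1 gives $H^2(X,W;B)=0$. Hence its quotient $\operatorname{Hom}(E,B)$ is zero. ∎

## 4. Sufficiency

We begin with an elementary fact about abelian groups, of the kind used in [Bo, §7].

**Lemma 2.** *Let $B$ be admissible and $A$-reduced. Then $B$ has no nonzero divisible subgroup. If also $\operatorname{Ext}(A,B)=0$, then $B=0$.*

*Proof.* A nonzero divisible subgroup would contain a group $D$ isomorphic to $\mathbb Q$ or $\mathbb Z/p^\infty$. If $A$ is not torsion, it contains $\mathbb Z$. If $A$ is torsion, admissibility forces $D\cong\mathbb Z/p^\infty$ with $p\notin J$, so $A$ contains $\mathbb Z/p$. In either case this cyclic subgroup maps nontrivially to $D$. The map extends to $A$ because $D$ is injective, a contradiction.

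Now suppose $\operatorname{Ext}(A,B)=0$. It suffices to show that $B/pB=\operatorname{Ext}(\mathbb Z/p,B)$ vanishes for every prime $p$. For $p\in J$ this follows from admissibility. If $\mathbb Z/p\subset A$, then $B/pB$ is a quotient of $\operatorname{Ext}(A,B)$. In the remaining case
$$0\to A\xrightarrow{p}A\to A/pA\to0$$
is exact and $A/pA\neq0$. Then $\operatorname{Ext}(A/pA,B)=0$, and $\mathbb Z/p$ is a summand of $A/pA$. ∎

The next proposition reduces cellularity to the vanishing of one group. Its second step imitates the group-theoretic proof that a cellular cover has central kernel (see [FGS]).

**Proposition 3.** *Suppose that $\pi_1X$ is $G$-generated and $\widetilde H_*(X;R)=0$. Let $c\colon Y\to X$ be as in (U). Then:*

- *(a) $\pi_1Y\to\pi_1X$ is onto, and $\pi_1Y$ acts trivially on $\pi_{n+1}(X,Y)$ for $n\ge1$;*
- *(b) $\pi_2(X,Y)\cong H_2(X,Y)$, and this group is admissible and $A$-reduced;*
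- *(c) if $H_2(X,Y)=0$, then $X$ is $M$-cellular.*

*Proof.* Make $c$ a fibration, with fibre $F$, so that $\pi_nF=\pi_{n+1}(X,Y)$.

*Step 1: the fibre.* Every homomorphism $G\to\pi_1X$ is induced by a map $M\to X$, and this map lifts to $Y$. So $\pi_1Y\to\pi_1X$ is onto and $F$ is connected. Since $c$ is an $M$-equivalence, $\operatorname{map}_*(M,F)$ is weakly contractible. That is,
$$[\Sigma^jM,F]=*\qquad(j\ge0).\tag{$*$}$$

*Step 2: the action is trivial.* Let $\mathcal L$ be the space of unpointed maps $h\colon Y\to Y$ with $ch=c$. Evaluation at the base point is a fibration $\mathcal L\to F$. Its fibre over the base point is also the fibre over $c$ of the fibration
$$\operatorname{map}_*(Y,Y)\to\operatorname{map}_*(Y,X),$$
so it is weakly contractible by (U). Hence $\pi_n(\mathcal L,\mathrm{id})\to\pi_nF$ is onto.

This means that every $\alpha\in\pi_nF$ is represented by $\mu(-,*)$ for a map $\mu\colon S^n\times Y\to Y$ with
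$$\mu(*,y)=y,\qquad c\mu(s,y)=c(y).$$
Let $\gamma$ be a loop in $Y$. The sphere $\mu(-,\gamma(t))$ is based at $\gamma(t)$ and lies in a single fibre of $c$. It therefore bounds a canonical disc in the mapping cylinder. These discs form a homotopy from $\alpha\in\pi_{n+1}(X,Y)$ to itself, during which the base point traverses $\gamma$. So $\gamma\cdot\alpha=\alpha$, which proves (a).

*Step 3: Hurewicz.* Suppose $F$ is $(n-1)$-connected, $n\ge1$, and put $B=\pi_nF$. By the relative Hurewicz theorem [Ha, Theorem 4.37], $H_{n+1}(X,Y)$ is the quotient of $\pi_{n+1}(X,Y)$ by the action of $\pi_1Y$. Step 2 therefore gives
$$B\cong H_{n+1}(X,Y).$$
In particular $B$ is abelian. It is admissible, because $X$ and $Y$ both satisfy (2).

Apply (L) and $(*)$ to $K=\Sigma^{n-1}M$. We get
$$\operatorname{Hom}(A,B)=H^n(\Sigma^{n-1}M;B)=0.$$
For $n=1$ this proves (b). For $n\ge2$ we may also take $K=\Sigma^{n-2}M$, and get
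$$\operatorname{Ext}(A,B)=H^n(\Sigma^{n-2}M;B)=0.$$
Then $B=0$ by Lemma 2.

Thus, if $\pi_1F\cong H_2(X,Y)$ vanishes, so does every $\pi_nF$, by induction. In that case $c$ is a weak equivalence, which proves (c). ∎

**Proof of sufficiency in Theorem A.** By (1) and (2), Proposition 3 applies. Since $[M,Y]\to[M,X]$ is bijective, $W\to X$ lifts to the evaluation map $W\to Y$ of $Y$. This lift is onto on $\pi_1$, because $\pi_1Y$ is $G$-generated and every homomorphism $G\to\pi_1Y$ is induced by a map from $M$. The homology sequence of the triple therefore reads
$$E=H_2(X,W)\to H_2(X,Y)\to H_1(Y,W)=0.$$
By (b), $H_2(X,Y)$ is an $A$-reduced quotient of $E$. It vanishes by (3), and $X$ is $M$-cellular by (c). ∎

This completes the proofs of Theorems A and B.

**Remark.** The proof shows that (1) may be weakened to "$\pi_1X$ is $G$-generated". If $G=\bigoplus_p\mathbb Z/p^{k_p}$ or $G=\mathbb Z[J^{-1}]$, every nonzero admissible group receives a nonzero map from $G$. In these cases Proposition 3 alone gives [RS2, Theorems 2.6 and 2.11].

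## 5. When the third condition is redundant

We now prove Theorem C. Its last sentence follows from the first. Torsion groups are not exceptional by definition, and torsion-free groups are not exceptional because $p^kA\cong A$.

### The exceptional case

Suppose that $A$ is not torsion, $p\notin J$, and $p^kA$ is a $\mathbb Z[1/p]$-module. This module has a two-term resolution by free $\mathbb Z[1/p]$-modules. The computation in the proof of Theorem B therefore gives
$$\operatorname{Hom}(p^kA,\mathbb Z_p)=\operatorname{Ext}(p^kA,\mathbb Z_p)=0.$$
Multiplication by $p^k$ on $A$ factors through $p^kA$. So $p^k$ annihilates $\operatorname{Ext}(A,\mathbb Z_p)$ and $\operatorname{Hom}(A,\mathbb Z_p)$. The latter group is torsion-free, hence zero. By Lemma 1, $p^k$ annihilates $H^2(X;\mathbb Z_p)$ for every $M$-cellular $X$.

The simply connected Moore space $X=M(\mathbb Z[J^{-1}],2)$ satisfies (1) and (2). Since $p\notin J$, it has $H^2(X;\mathbb Z_p)=\mathbb Z_p$, so it is not $M$-cellular.

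### The non-exceptional case

**Lemma 4.** *Suppose $A$ is not exceptional and $B$ is admissible and $A$-reduced. If $b\colon\mathbb Z\to B$ induces the zero map $\operatorname{Ext}(A,\mathbb Z)\to\operatorname{Ext}(A,B)$, then $b=0$.*

*Proof.* We show that $b$ extends over $\mathbb Z[1/p]$ for each prime $p$. Since $\mathbb Q/\mathbb Z=\bigoplus_p\mathbb Z[1/p]/\mathbb Z$, it then extends over $\mathbb Q$, and so vanishes by Lemma 2.

For $p\in J$ the extension exists by admissibility.

If $A$ contains $\mathbb Z/p^\infty$, this subgroup is a summand. Then $b$ kills the class of $\mathbb Z\to\mathbb Z[1/p]\to\mathbb Z/p^\infty$, which means that $b$ extends.

Assume from now on that $p\notin J$ and $A$ contains no $\mathbb Z/p^\infty$. Then every $p$-divisible subgroup of $A$ is uniquely $p$-divisible. In particular $A\ne pA$, so $A$ maps onto $\mathbb Z/p$ and $B$ has no $p$-torsion. If $A$ is torsion, then so is $B$. In that case $B$ is uniquely $p$-divisible and $b$ extends.

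If $A$ is not torsion, then $p^{n-1}A\neq p^nA$ for all $n\ge1$, since $A$ is not exceptional. So $A/p^nA$ has an element of order $p^n$, which generates a summand. Hence there is a surjection $q\colon A\to\mathbb Z/p^n$. The connecting homomorphisms for multiplication by $p^n$ on $\mathbb Z$ and on $B$ form a commutative square, with vertical maps induced by $b$:
$$
\begin{array}{ccc}
\operatorname{Hom}(A,\mathbb Z/p^n)&\longrightarrow&\operatorname{Ext}(A,\mathbb Z)\\
\downarrow&&\downarrow\\
\operatorname{Hom}(A,B/p^nB)&\longrightarrow&\operatorname{Ext}(A,B).
\end{array}
$$
The right map is zero. The bottom map is injective because $\operatorname{Hom}(A,B)=0$. So the left map kills $q$, which gives $b(1)\in p^nB$. This holds for all $n$, and $B$ has no $p$-torsion, so $b$ extends over $\mathbb Z[1/p]$. ∎

Now let $A$ be non-exceptional and let $X$ satisfy (1) and (2). Take $c\colon Y\to X$ and $B=\pi_2(X,Y)=H_2(X,Y)$ as in Proposition 3. We must show that $B=0$. Consider the exact sequence
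$$\pi_2X\xrightarrow{\,j\,}B\to\pi_1Y\to\pi_1X\to1 .$$

*The map $j$ is zero.* Let $u\in H^2(X;B)$ be the image of $\mathrm{id}_B\in\operatorname{Hom}(B,B)=H^2(X,Y;B)$. Then $c^*u=0$. Given $\alpha\colon S^2\to X$, define $b\colon\mathbb Z\to B$ by $b(1)=j(\alpha)$. Then $\alpha^*u=b_*\iota$, where $\iota\in H^2(S^2;\mathbb Z)$ is the fundamental class.

By (L), every element of $\operatorname{Ext}(A,\mathbb Z)=H^2(M;\mathbb Z)$ has the form $f^*\iota$ for some $f\colon M\to S^2$. Since $\alpha f$ lifts to $Y$,
$$b_*f^*\iota=(\alpha f)^*u=0 .$$
Lemma 4 gives $j(\alpha)=0$.

*The group $B$ is zero.* We now know that $B$ is the kernel of $\pi_1Y\to\pi_1X$. It is central by Proposition 3(a). Every homomorphism $G\to\pi_1X$ lifts to $\pi_1Y$. The lift is unique, because two lifts differ by a homomorphism $G\to B$. Thus
$$\operatorname{Hom}(N,\pi_1Y)\to\operatorname{Hom}(N,\pi_1X)$$
is bijective for $N=G$, and hence for every $G$-cellular $N$.

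Taking $N=\pi_1X$ gives a section, so $\pi_1Y\cong B\times\pi_1X$. Then $B$ is a quotient of the $G$-generated group $\pi_1Y$, while $\operatorname{Hom}(G,B)=0$. Hence $B=0$, and $X$ is $M$-cellular by Proposition 3(c). This proves Theorem C. ∎

For general abelian $G$, Theorem C reduces [RS2, Question 3.3] to an existence problem, which we do not address: is any exceptional abelian group the fundamental group of a two-dimensional Moore space?
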